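\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newcommand{\arxiv}[1]{{\tt \href{http://arxiv.org/abs/#1}{arXiv:#1}}}
\newcommand{\moniker}[1]{{\em (#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\dd{\mathbf{d}}
\def\kk{\mathbf{k}}
\def\oo{\mathbf{o}}
\def\qq{\mathbf{q}}
\def\rr{\mathbf{r}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\Net{\mathcal{N}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Loc}{Loc}
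\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Critical Group via Resets]{The Critical Group of an Abelian Network via Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abelian network, burning algorithm, critical group, odometer, sandpile group}
\subjclass[2020]{05C25, 05C50, 20M35, 68Q10}

\begin{abstract}
Bond and Levine proved that the critical group of a finite irreducible halting abelian network is $\Z^A/(I-P)K$, and that its action on recurrent states is free and transitive. We give a short proof of both statements at once, starting from the axioms. Drive a state to a fixed base state, and subtract the letters read from the letters sent. This difference defines a bijection from the recurrent states to $\Z^A/(I-P)K$, under which every input acts as a translation. The same construction gives an exact formula for the odometer, from which the running time estimate and the burning test follow in a few lines each.
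\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

A sandpile on a graph is a vector of integers, so it has a class modulo the Laplacian lattice. Adding chips translates this class, toppling leaves it alone, and each class contains exactly one recurrent sandpile \cite{Dha90}. These three facts determine both the sandpile group and its action.

In an abelian network \cite{Dha99,part1} the vertices hold automata instead of piles of chips. A state is then an element of an abstract finite set, and there is no evident vector to reduce modulo a lattice. Bond and Levine \cite{part3} showed by way of monoid theory that the conclusions survive nonetheless. The purpose of this paper is to supply the missing vector. Once it is in hand, their theorem can be read off just as it is for sandpiles.

\subsection{Main results}

Let $\Net$ be a finite irreducible abelian network, halting on all inputs, with alphabet $A$, total kernel $K$ and production matrix $P$. (All terms are defined in \S\ref{s.abelian}.) The main theorem of \cite{part3}, stated there in two parts as Theorems~3.3 and~3.11, says that the critical group has the presentation
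	\[ \Crit \Net \simeq \Z^A/(I-P)K \]
and acts freely and transitively on the set $\Rec \Net$ of recurrent states.

To prove it we fix a base state $\oo$. Given a state $\qq$, we make the processors read any batch of letters that brings them to $\oo$, and put
	\[ \chi(\qq) = (\text{letters sent}) - (\text{letters read}) \pmod{(I-P)K}. \]
In \S\ref{s.critical} we check that $\chi$ is well defined, that an input $\xx$ adds $\xx$ to $\chi$, and that two states with the same $\chi$ are merged by some input. That is the whole proof.

In \S\ref{s.order}, \S\ref{s.timetohalt} and \S\ref{s.burning} we deduce the other principal results of \cite{part3}: the order of the group, the expected and worst-case time to halt, and the burning test. No result about abelian networks is assumed. In particular, we prove the facts needed to define $\Crit \Net$, $K$ and $P$.

\subsection{Earlier work}

The proof in \cite{part3} first shows that irreducibility passes from the processors to the whole network. A theorem on faithful irreducible monoid actions, proved in \cite{part2} from five equivalent forms of recurrence, then gives freeness and transitivity. The relations are found afterward by proving two inclusions, one of which needs a lemma that recurrent states are locally recurrent. Chan and Levine \cite[Chapter~4]{CL22} reach the same quotient as the Grothendieck group of a monoid acting on components of a trajectory digraph, and then compare it with $\Crit \Net$; their theory also covers networks that do not halt. These are the two general proofs we know of. Here one bijection takes the place of all these stages. We also have no need for the halting criterion of \cite{part2}, through which Dickson's lemma and the Perron--Frobenius theorem enter the running time estimate and burning test of \cite{part3}.

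Several of our steps have precedents. For rotor networks, T\'othm\'er\'esz \cite[\S3]{Tot18} routes to a fixed rotor configuration in order to compare equivalence classes with the Picard group; this is the closest antecedent of $\chi$. Rotor configurations that are merged by some input are studied in \cite{GLPZ}. The two converging executions in our injectivity proof come from \cite[Lemma~2.6]{part3}, and a rotor version appears in \cite[Lemma~2.4]{LL09}. In those arguments the two inputs may differ. Our observation is that $\chi$ detects when they can be made equal.

\subsection{Review of monoid actions}
\label{s.monoid}

Only one elementary fact is required. Let $A$ and $Q$ be finite sets with $Q$ nonempty, and let $\End(Q)$ be the monoid of maps $Q \to Q$. Write $1_a$ for the basis vectors of $\N^A$ and $\one$ for their sum. Vectors are compared coordinatewise. Throughout the paper,
	\[ n = (\# Q)!. \]
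The \emph{minimal idempotent} of a finite commutative monoid $M$ is the unique idempotent that lies in $mM$ for every $m \in M$.

\begin{lemma}
\label{l.monoid}
Let $f : \N^A \to \End(Q)$ be a monoid homomorphism, and let $e = f(n\one)$. For every $\xx \in \N^A$, the map $f(n\xx)$ is idempotent and $f(n\xx)e = e$. Consequently $e$ is the minimal idempotent of $f(\N^A)$, and $f(\xx)$ restricts to a permutation of $eQ$ of order dividing $n$.
\end{lemma}

\begin{proof}
For any $g \in \End(Q)$ and $q \in Q$, the point $g^n q$ lies on a cycle of $g$, whose length divides $n$. So $g^n$ is idempotent. Now $e$ is the product of the commuting idempotents $f(n1_a)$, so it absorbs each of them, and hence absorbs $f(n\xx)$. In particular $e$ is a multiple of $f(\xx)$. Finally, $f(\xx)$ maps $eQ$ into itself by commutativity, and its $n$th power is the identity there.
\end{proof}

\section{Abelian networks}
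\label{s.abelian}

This section sets up the objects in the statement of the theorem. The material is from \cite{part1,part2}, with proofs included so that nothing need be taken on trust.

\subsection{The local action}

A finite abelian network $\Net$ has a \emph{processor} at each vertex $v$ of a finite directed graph. This is an automaton with a finite alphabet $A_v$ and a finite nonempty state set $Q_v$. On reading a letter it changes state and sends finitely many letters to its out-neighbors. Permuting the letters of an input word must affect neither the final state nor the number of letters of each type sent.

Put $A = \bigsqcup_v A_v$ and $Q = \prod_v Q_v$. Suppose the processors start in state $\qq \in Q$ and read $\uu_a$ copies of each letter $a$, where $\uu \in \N^A$. Write $t(\uu)\qq$ for the state they reach, and $N(\uu,\qq) \in \N^A$ for the vector counting the letters they send. Since the order of reading is irrelevant, $t: \N^A \to \End(Q)$ is a monoid homomorphism, and
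	\begin{equation} \label{e.cocycle}
	N(\uu+\vv,\qq) = N(\uu,\qq) + N(\vv,t(\uu)\qq).
	\end{equation}

We assume that $\Net$ is \emph{irreducible}: for any $\qq,\qq' \in Q$ there are $\uu,\uu' \in \N^A$ with $t(\uu)\qq = t(\uu')\qq'$. As $t$ acts coordinatewise, this is the same as imposing the condition on each processor separately.

\subsection{Executions}

A \emph{configuration} $\xx.\qq$ consists of a state $\qq$ and a vector $\xx \in \N^A$ of waiting letters. A \emph{legal execution} is a finite sequence of steps, in each of which one waiting letter is read and the letters sent join those waiting. Its \emph{count} is the vector $\uu$ of letters read. It ends at the configuration
	\begin{equation} \label{e.exec} \big(\xx - \uu + N(\uu,\qq)\big)\,.\,t(\uu)\qq. \end{equation}
Every $\uu \in \N^A$ with $\uu \leq \xx$ is the count of a legal execution. A legal execution is \emph{complete} if it leaves no letters waiting. We assume from now on that $\Net$ \emph{halts on all inputs}, meaning that every configuration has a complete legal execution.

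\begin{lemma}
\label{l.leastaction}
\moniker{Least Action}
All complete legal executions of $\xx.\qq$ have the same count.
\end{lemma}

\begin{proof}
Let $\ww$ be the count of one of them. By symmetry it is enough to show that no legal execution reads any letter $a$ more than $\ww_a$ times. Just before the first step that did so, the count $\uu$ would satisfy $\uu \leq \ww$ and $\uu_a = \ww_a$. Then $N(\uu,\qq) \leq N(\ww,\qq)$ by \eqref{e.cocycle}, so
	\[ \xx_a - \uu_a + N(\uu,\qq)_a \leq \xx_a - \ww_a + N(\ww,\qq)_a = 0, \]
and no letter $a$ would be waiting.
\end{proof}

\subsection{The global action}

The common count in Lemma~\ref{l.leastaction} is the \emph{odometer} $[\xx.\qq]$. Write $\tau(\xx)\qq$ for the final state. By \eqref{e.exec},
	\begin{equation} \label{e.odometer}
	\ww = [\xx.\qq] \quad \Longrightarrow \quad \ww - N(\ww,\qq) = \xx \quad\text{and}\quad t(\ww)\qq = \tau(\xx)\qq.
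	\end{equation}
Write $\xx.\qq \to \yy.\rr$ if some legal execution leads from $\xx.\qq$ to $\yy.\rr$. Following it by a complete legal execution of $\yy.\rr$ shows that
	\begin{equation} \label{e.partial}
	\xx.\qq \to \yy.\rr \quad \Longrightarrow \quad \tau(\xx)\qq = \tau(\yy)\rr.
	\end{equation}
Extra waiting letters do not spoil legality, so $(\xx+\yy).\qq \to \yy.\tau(\xx)\qq$. By \eqref{e.partial}, $\tau: \N^A \to \End(Q)$ is therefore a monoid homomorphism. Let $M$ be its image and $e = \tau(n\one)$ the minimal idempotent of $M$.

\begin{definition}
The \emph{critical group} and the set of \emph{recurrent states} of $\Net$ are
	\[ \Crit \Net = eM, \qquad \Rec \Net = eQ. \]
\end{definition}

By Lemma~\ref{l.monoid}, every $\tau(\xx)$ permutes $\Rec \Net$. That $eM$ is a group will come out of the proof of Theorem~\ref{t.main}.

\subsection{Total kernel and production matrix}
\label{s.KP}

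The states in $\Loc \Net = t(n\one)Q$ are called \emph{locally recurrent}. By Lemma~\ref{l.monoid} applied to $t$, the maps $t(\uu)$ permute $\Loc \Net$, so they generate an action of $\Z^A$ on this set. The \emph{total kernel} $K$ is the kernel of this action. It contains $n\Z^A$, so each element of $K$ is a difference of two elements of $K^+ = K \cap \N^A$.

Fix once and for all a base state $\oo \in \Loc \Net$.

\begin{definition}
A \emph{reset} of $\qq \in Q$ is a vector $\uu \in \N^A$ such that $t(\uu)\qq = \oo$.
\end{definition}

\begin{lemma}
\label{l.KP}
Every state has a reset, and the set of resets of $\oo$ is $K^+$. There is a unique $A \times A$ matrix $P$ such that
	\begin{equation} \label{e.production} N(\kk,\rr) = P\kk \qquad \text{for all } \kk \in K^+ \text{ and } \rr \in \Loc \Net. \end{equation}
Its entries are nonnegative rationals, and $PK \subset \Z^A$.
\end{lemma}

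\begin{proof}
Given $\qq$, irreducibility provides $\uu,\vv$ with $t(\uu)\qq = t(\vv)\oo$. Since $n\vv \in K$, the vector $\uu + (n-1)\vv$ is a reset of $\qq$.

Each element of $K^+$ is a reset of $\oo$. Conversely let $\kk$ be a reset of $\oo$, and let $\rr \in \Loc \Net$ have reset $\uu$. Then $t(\uu)t(\kk)\rr = \oo = t(\uu)\rr$. As $t(\uu)$ is injective on $\Loc \Net$, we get $t(\kk)\rr = \rr$. Thus $\kk \in K^+$. Expanding $N(\kk+\uu,\rr)$ by \eqref{e.cocycle} in both orders now gives $N(\kk,\rr) = N(\kk,\oo)$.

By \eqref{e.cocycle} the map $\kk \mapsto N(\kk,\oo)$ is additive on $K^+$, so it extends to a homomorphism $K \to \Z^A$. Since $n\Z^A \subset K$, this homomorphism is given by a unique matrix, whose columns are $N(n1_a,\oo)/n$.
\end{proof}

The matrix $P$ is the \emph{production matrix} of $\Net$.

\section{Critical Group}
\label{s.critical}

We come now to the proof itself. Write
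	\[ \Gamma = \Z^A/(I-P)K. \]

\subsection{The class of a state}

\begin{lemma}
\label{l.reset}
\moniker{Comparing Two Resets}
If $\uu$ and $\uu'$ are resets of the same state $\qq \in Q$, then
	\[ \uu - \uu' \in K \qquad\text{and}\qquad N(\uu,\qq) - N(\uu',\qq) = P(\uu-\uu'). \]
\end{lemma}

\begin{proof}
Let $\kk = n\uu \in K^+$ and $\kk' = (n-1)\uu + \uu'$, so that $\uu + \kk' = \uu' + \kk$. Starting from $\qq$, read $\uu$ and then $\kk'$, or else $\uu'$ and then $\kk$. Comparing the final states gives $t(\kk')\oo = t(\kk)\oo = \oo$, so $\kk' \in K^+$. Comparing the letters sent gives
	\[ N(\uu,\qq) + P\kk' = N(\uu',\qq) + P\kk. \]
Both claims follow, since $\kk - \kk' = \uu - \uu'$.
\end{proof}

\begin{definition}
The \emph{class} of a state $\qq \in Q$ is
	\[ \chi(\qq) = N(\uu,\qq) - \uu \ \in \Gamma, \]
where $\uu$ is any reset of $\qq$.
\end{definition}

By Lemma~\ref{l.reset}, a different reset $\uu'$ changes the vector on the right by $(I-P)(\uu-\uu') \in (I-P)K$, so $\chi$ is well defined.

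\begin{example}
In a sandpile network, vertex $v$ counts its letters modulo its outdegree $d_v$, and topples each time the count returns to $0$. (For the sink, which sends nothing, take $d_v=1$.) Let $\oo = \zero$ and $\dd = (d_v) \in K$. Then $\dd - \qq$ is a reset of $\qq$ that makes each vertex topple once. So $\chi(\qq) = P\dd - \dd + \qq$, which equals $\qq$ in $\Gamma$. Thus $\chi$ is the usual class of a sandpile.
\end{example}

\subsection{Action on recurrent states}

\begin{theorem}
\label{t.main}
\moniker{Inputs Act By Translation}
Let $\Net$ be a finite irreducible abelian network halting on all inputs. Then
	\begin{equation} \label{e.translate} \chi(\tau(\xx)\qq) = \chi(\qq) + \xx \qquad \text{for all } \xx \in \N^A \text{ and } \qq \in Q, \end{equation}
and $\chi$ restricts to a bijection $\Rec \Net \to \Gamma$. Consequently $\Crit \Net$ acts freely and transitively on $\Rec \Net$, and $1_a \mapsto e\tau(1_a)$ induces an isomorphism
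	\[ \Z^A/(I-P)K \simeq \Crit \Net. \]
\end{theorem}

\begin{proof}
Let $\ww = [\xx.\qq]$ and let $\uu$ be a reset of $\tau(\xx)\qq$. By \eqref{e.odometer} and \eqref{e.cocycle}, $\ww+\uu$ is a reset of $\qq$, and
	\begin{equation} \label{e.concat} N(\ww+\uu,\qq) = \ww - \xx + N(\uu,\tau(\xx)\qq). \end{equation}
Subtracting $\ww+\uu$ from both sides gives \eqref{e.translate}.

Since each $\tau(1_a)$ permutes $\Rec \Net$, the nonempty set $\chi(\Rec \Net)$ is equal to its translate by each generator $1_a$ of $\Gamma$. So it is all of $\Gamma$.

For injectivity, suppose $\qq,\qq' \in \Rec \Net$ have the same class. Choose resets $\uu$ of $\qq$ and $\uu'$ of $\qq'$, and let $\yy = N(\uu,\qq)$ and $\yy' = N(\uu',\qq')$. For some $\kk,\kk' \in K^+$ we have
	\[ (\yy - \uu) - (\yy' - \uu') = (I-P)(\kk - \kk'). \]
Replace the resets by $\uu+\kk$ and $\uu'+\kk'$. This adds $P\kk$ to $\yy$ and $P\kk'$ to $\yy'$, so afterward $\yy - \uu = \yy' - \uu'$. Now consider the single input
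	\[ \xx = \uu + \yy' = \uu' + \yy. \]
Reading $\uu$ in the configuration $\xx.\qq$, and $\uu'$ in the configuration $\xx.\qq'$, gives
	\[ \xx.\qq \ \to \ (\yy+\yy').\oo \ \leftarrow \ \xx.\qq'. \]
Hence $\tau(\xx)\qq = \tau(\xx)\qq'$ by \eqref{e.partial}. But $\tau(\xx)$ permutes $\Rec \Net$, so $\qq = \qq'$.

Finally, an element $m \in eM$ satisfies $m = me$, so it is determined by its restriction to $eQ = \Rec \Net$. The bijection $\chi$ turns the restriction of $e\tau(\xx)$ into translation by $\xx$. Every translation arises in this way, since $\Gamma$ is finite and so $\N^A$ maps onto it. Thus $\Crit \Net$ acting on $\Rec \Net$ is isomorphic to $\Gamma$ acting on itself by translation, an action that is free and transitive.
\end{proof}

\subsection{Order of the critical group}
\label{s.order}

Let $D$ be the diagonal matrix whose $a$th entry is the least $r \geq 1$ with $r1_a \in K$. The \emph{Laplacian} of $\Net$ is $L = (I-P)D$. Write $\iota = [K : D\Z^A]$. The network is \emph{rectangular} if $\iota = 1$. The next statement contains \cite[Corollary~3.14 and Theorem~3.18]{part3}, apart from the sign of $\det L$, which is settled in Corollary~\ref{c.sign}.

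\begin{corollary}
\label{c.order}
The matrix $I-P$ is invertible. The natural map $\Z^A/L\Z^A \to \Crit \Net$ is onto with kernel of order $\iota$, so it is an isomorphism exactly when $\Net$ is rectangular. Moreover
	\[ \# \Rec \Net = \# \Crit \Net = |\det L|/\iota. \]
\end{corollary}

\begin{proof}
Since $\Gamma$ is finite, $(I-P)K$ has full rank, so $I-P$ is invertible. The kernel of the quotient map $\Z^A/L\Z^A \to \Gamma$ is $(I-P)K/(I-P)D\Z^A \simeq K/D\Z^A$, and its domain has order $|\det L|$.
\end{proof}

\section{Time to halt}
\label{s.timetohalt}

Lemma~\ref{l.reset} shows that a second quantity is independent of the choice of reset $\uu$ of $\qq$, namely
	\[ h(\qq) = N(\uu,\qq) - P\uu \ \in \Q^A. \]
It plays the part of the rotor weights of Holroyd and Propp \cite{HP10}. Compare also the splitting of a processor's output into linear and eventually periodic parts in \cite[\S2]{HLW19}. With its help we obtain \cite[Theorems~4.2 and~3.7]{part3} from one identity.

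\begin{theorem}
\label{t.timetohalt}
\moniker{Exact Time To Halt}
For all $\xx \in \N^A$ and $\qq \in Q$,
	\begin{equation} \label{e.exact} [\xx.\qq] = (I-P)^{-1} \big( \xx + h(\qq) - h(\tau(\xx)\qq) \big). \end{equation}
In particular:
\begin{enumerate}
\item[(i)] $\| [\xx.\qq] - (I-P)^{-1}\xx \|_\infty \leq C$ for a constant $C$ independent of $\xx$ and $\qq$.
\item[(ii)] If $\qq$ is uniformly distributed on $\Rec \Net$, then $\EE [\xx.\qq] = (I-P)^{-1}\xx$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subtracting $P(\ww+\uu)$ from both sides of \eqref{e.concat} gives
	\[ h(\qq) = (I-P)\ww - \xx + h(\tau(\xx)\qq), \]
which is \eqref{e.exact}. Part (i) holds because $h$ takes finitely many values. In part (ii), $\tau(\xx)$ permutes $\Rec \Net$, so $h(\qq)$ and $h(\tau(\xx)\qq)$ have the same expectation.
\end{proof}

\begin{corollary}
\label{c.sign}
$\det L > 0$.
\end{corollary}

\begin{proof}
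The entries of $G = (I-P)^{-1}$ are nonnegative by (ii), as are those of $P$. So $I + P + \cdots + P^{m-1} = G - P^m G \leq G$ for all $m$, and $P^m \to 0$. The monic polynomial $\det(sI-P)$ therefore has no real root $s \geq 1$, and is positive at $s=1$.
\end{proof}

\section{Burning test}
\label{s.burning}

The last result is \cite[Theorem~5.5]{part3}, which extends the recurrence tests of Dhar \cite{Dha90} and Speer \cite{Spe93}. We borrow from \cite[Lemma~5.3]{part3} the device of interrupting an execution while a chosen letter is waiting. Applying it to all the fixed states of an idempotent at once avoids the study of large inputs.

\begin{theorem}
\label{t.burning}
\moniker{Burning Test}
Suppose $\kk \in K$ satisfies $\kk \geq \one$ and $\beta := (I-P)\kk \geq \zero$. Then the recurrent states are exactly the states fixed by $\tau(\beta)$.
\end{theorem}

\begin{proof}
Since $\beta$ is zero in $\Gamma$, Theorem~\ref{t.main} shows that $\tau(\beta)$ fixes every recurrent state.

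For the converse, let $g = \tau(n\beta)$ and $Y = gQ$. By Lemma~\ref{l.monoid} the map $g$ is idempotent, so $Y$ is its set of fixed points. In particular $Y$ contains every state fixed by $\tau(\beta)$.

Let $\qq \in Y$ and $a \in A$. By \eqref{e.exact} we have $[n\beta.\qq] = n\kk \geq \one$, so a complete legal execution of $n\beta.\qq$ reads the letter $a$ at some step. Stopping just before that step gives $n\beta.\qq \to (1_a + \yy).\rr$ for some $\yy \in \N^A$ and $\rr \in Q$. By \eqref{e.partial} we have $\qq = \tau(1_a)\tau(\yy)\rr$, and applying $g$ yields
	\[ \qq = \tau(1_a)\, g\, \tau(\yy)\rr \ \in\ \tau(1_a) Y. \]
Thus $Y \subset \tau(1_a)Y$ for every $a$. Iterating, $Y \subset \tau(n\one)Y \subset \Rec \Net$.
\end{proof}

\section{Concluding Remarks}

\subsection*{Homotopic networks}

Two networks with the same $K$ and $P$ have isomorphic critical groups \cite[Corollary~3.12]{part3}. Their class maps $\chi_1$ and $\chi_2$ give a little more: once base states are chosen, $\chi_2^{-1}\chi_1$ is a bijection between their recurrent states that commutes with every input. For the sandpile and rotor networks of a graph, it matches recurrent sandpiles with oriented spanning trees.

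\subsection*{The role of halting}

A reset can be found one processor at a time, so $\chi$ and $h$ are computed without running the network. Indeed Lemmas~\ref{l.KP} and~\ref{l.reset} make no use of halting. It would be interesting to know how much of the nonhalting theory of \cite{CL22} can be developed from these two functions.

\begin{thebibliography}{99}

\bibitem{part1} B. Bond and L. Levine, Abelian networks I. Foundations and examples, \emph{SIAM J. Discrete Math.} {\bf 30} (2016), 856--874.

\bibitem{part2} B. Bond and L. Levine, Abelian networks II. Halting on all inputs, \emph{Selecta Math.} {\bf 22} (2016), 319--340. \arxiv{1409.0169}

\bibitem{part3} B. Bond and L. Levine, Abelian networks III. The critical group, \emph{J. Algebraic Combin.} {\bf 43} (2016), 635--663. \arxiv{1409.0170}. Statement numbers refer to the version dated October 29, 2015.

\bibitem{CL22} S. H. Chan and L. Levine, Abelian networks IV. Dynamics of nonhalting networks, \emph{Mem. Amer. Math. Soc.} {\bf 276} (2022), no.~1358. \arxiv{1804.03322}

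\bibitem{Dha90} D. Dhar, Self-organized critical state of sandpile automaton models, \emph{Phys. Rev. Lett.} {\bf 64} (1990), 1613--1616.

\bibitem{Dha99} D. Dhar, The abelian sandpile and related models, \emph{Physica A} {\bf 263} (1999), 4--25.

\bibitem{GLPZ} G. P. Giacaglia, L. Levine, J. Propp and L. Zayas-Palmer, Local-to-global principles for rotor walk, 2011. \arxiv{1107.4442}

\bibitem{HLW19} A. E. Holroyd, L. Levine and P. Winkler, Abelian logic gates, \emph{Combin. Probab. Comput.} {\bf 28} (2019), 388--422. \arxiv{1511.00422}

\bibitem{HP10} A. E. Holroyd and J. Propp, Rotor walks and Markov chains, in \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. {\bf 520} (2010), 105--126.

\bibitem{LL09} I. Landau and L. Levine, The rotor-router model on regular trees, \emph{J. Combin. Theory Ser. A} {\bf 116} (2009), 421--433. \arxiv{0705.1562}

\bibitem{Spe93} E. R. Speer, Asymmetric abelian sandpile models, \emph{J. Stat. Phys.} {\bf 71} (1993), 61--74.

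\bibitem{Tot18} L. T\'othm\'er\'esz, Algorithmic aspects of rotor-routing and the notion of linear equivalence, \emph{Discrete Appl. Math.} {\bf 236} (2018), 428--437. \arxiv{1507.08235}

\end{thebibliography}

\end{document}
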